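\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\Large On $\vee$-systems with zero canonical form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the irreducible complex Euclidean $\vee$-systems with zero canonical form in all dimensions $n\ge 3$, assuming that no subspace spanned by vectors of the system is degenerate. This assumption always holds for real configurations with multiplicities of arbitrary signs. The answer consists of two series and one exceptional system of type $F_4$. Under the same assumption we find all $\vee$-systems whose multiplicities can be varied.
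\end{abstract}

\section{Introduction}

This paper is about complex Euclidean $\vee$-systems. Feigin and Veselov \cite{FV2} defined them as an extension of the $\vee$-systems of \cite{V}, which describe logarithmic solutions of the WDVV equations.

Let $V$ be a complex vector space of dimension $n$ with a non-degenerate symmetric bilinear form. Let $\A\subset V$ be a finite spanning set of non-zero, pairwise non-proportional vectors. We call them {\it roots} and consider them up to sign. For a subspace $W$ define the operator
$$
G_W=\sum_{\alpha\in\A\cap W}\alpha\otimes\alpha,\qquad (\alpha\otimes\alpha)x=(\alpha,x)\alpha .
$$
Then $\A$ is a {\it complex Euclidean $\vee$-system} if $G_V=h\,\Id$ for some $h\in\C$ and every root is an eigenvector of $G_\Pi$ for every plane $\Pi$ containing it. For $h\ne0$ these are the usual $\vee$-systems. We call the systems with $h=0$ {\it critical}.

Critical systems were admitted in \cite{FV2} to accommodate the Lie superalgebras with zero Killing form, and their study was proposed there. The condition $h=0$ also occurs for elliptic solutions of the WDVV equations \cite{RS,S}.

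The classification results in the literature concern real vectors in a Euclidean space. De Borbon, Panov and Veselov \cite{BPV} proved that the three-dimensional list of \cite{FV2,SV} is complete up to 27 vectors. De Borbon and Veselov \cite{BV} proved that there are finitely many irreducible projective classes in each dimension $n\ge3$, and Panov \cite{P} bounded the number of vectors by 186 for $n=3$. These proofs use positivity, which forces $h>0$, so they do not apply to critical systems.

We classify the critical systems in all dimensions $n\ge3$ under one assumption. A {\it flat} is a subspace spanned by roots, and we require that

\medskip
\noindent (N) {\it the bilinear form is non-degenerate on every flat.}
\medskip

\noindent This is the assumption under which subsystems and restrictions are available (see the end of Section 5 in \cite{FV2}). It holds for all systems $\{\sqrt{m_\alpha}\,\alpha\}$ with $\alpha$ in a real Euclidean space and arbitrary multiplicities $m_\alpha$, so for these the classification is unconditional. The irreducible systems turn out to be the orthocentric systems, a series of type $B$, and the root system $F_4$ with squared lengths $\pm1$ (Theorem \ref{main}).

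The main work is in dimension 3. We show that the associative multiplication defined by a critical system has an identity field with poles only on the isotropic conic. This field comes from a polynomial, and the zeros of that polynomial on the conic force its degree to be 4 or 6. Higher dimensions follow by induction. At the end we apply the result to $\vee$-systems with arbitrary $h$.

\section{Critical $\vee$-systems}

Condition (N) is assumed from now on. In particular $a_\alpha=(\alpha,\alpha)\ne0$ for all roots. A set of roots is {\it irreducible} if it is not a union of two non-empty orthogonal subsets, and a flat is irreducible if its set of roots is.

A two-dimensional flat $\Pi$ is either {\it double}, with exactly two roots, or {\it multiple}. In the first case the two roots are orthogonal. In the second $G_\Pi$ acts on $\Pi$ as a scalar $\nu_\Pi$. A {\it triple} flat, that is one with exactly three roots, contains no orthogonal pair. The squares of its roots form a basis of $S^2\Pi$. Hence $\nu_\Pi\ne0$, and the directions of these roots determine their squares up to a common factor.

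Here are the examples.

\medskip
\noindent{\bf Type $A$.} Let $c_0,\dots,c_{n+1}$ have zero sum, while no non-empty proper subset of them has zero sum. Put $(e_i,e_j)=\delta_{ij}/c_i$. On the span of the differences $e_i-e_j$ this form has the radical $\C\sum c_ie_i$. Let $V$ be the quotient by the radical, and let $A^0_n(c)$ consist of the vectors
$$
\sqrt{c_ic_j}\,(e_i-e_j),\qquad 0\le i<j\le n+1.
$$
We regard the roots as edges $ij$ of a complete graph. Disjoint edges span double flats, and triangles are triple flats. We have $a_{ij}=c_i+c_j$ and $\nu_{ijk}=c_i+c_j+c_k$. Geometrically the roots go along the edges and altitudes of an orthocentric simplex (cf.\ \cite{LST}). For $n=3$ they form a Desargues configuration.

\medskip
\noindent{\bf Type $B$.} Let no non-empty subset of $c_1,\dots,c_n$ have zero sum. Put $\gamma=-\sum c_i$ and $(e_i,e_j)=\delta_{ij}/c_i$. The system $B^0_n(c)$ consists of
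$$
\sqrt{c_ic_j}\,(e_i\pm e_j),\quad i<j,\qquad \sqrt{2c_i(c_i+\gamma)}\,e_i .
$$
Their squared lengths are $c_i+c_j$ and $2(c_i+\gamma)$. The triple flats have $\nu=c_i+c_j+c_k$, and the coordinate planes have $\nu=2(\gamma+c_i+c_j)$.

\medskip
\noindent{\bf Type $F_4$.} Let $\epsilon_0,\dots,\epsilon_3$ be an orthonormal basis. The system $F_4^0$ has roots of squared length $1$ along $\epsilon_i$ and $\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, and roots of squared length $-1$ along $\epsilon_i\pm\epsilon_j$.

\medskip
The first two series come from the families of Chalykh and Veselov \cite{CV}, for which $h=\sum c_i$ and $h=2(\gamma+\sum c_i)$ respectively. The conditions on subsets are equivalent to (N), because the span of the $e_i-e_j$ with $i,j\in J$ is degenerate exactly when $\sum_Jc_i=0$. The last system is a member of the Coxeter family of type $F_4$ \cite{FV1}, and it is critical because $\mathrm{tr}\,G_V=0$. So the examples belong to known families. Our result is that there are no others.

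\begin{theorem}\label{main}
Every irreducible critical $\vee$-system of dimension $n\ge3$ satisfying {\rm (N)} is, up to an isometry and a common scalar factor, one of $A^0_n(c)$, $B^0_n(c)$ and $F^0_4$.
\end{theorem}

The systems with directions in a real Euclidean space are read off from the signature of the form. Up to a common factor they are $A^0_n(c)$ with real $c_i$ of which exactly one is negative, $B^0_n(c)$ with positive $c_i$, and $F_4^0$.

The two series can be recognized from the directions of their roots.

\begin{lemma}\label{rec}
Let $\A$ be critical and $n\ge3$.

{\rm (a)} Suppose that the roots correspond bijectively to the pairs from a finite set of points $p_i$ and are proportional to $p_i-p_j$. If disjoint edges are orthogonal and triangles are triple flats, then $\A$ is of type $A$.

{\rm (b)} Suppose that for an orthogonal basis $e_i$ there are roots along all $e_i\pm e_j$, and any other root is proportional to some $e_i$. Then $\A$ is of type $B$.
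\end{lemma}

\pf (a) By orthogonality the product $(p_i-p_j,p_i-p_k)$, for distinct $i,j,k$, depends only on $i$. It is non-zero; call it $1/c_i$. Then $e_i-e_j\mapsto p_i-p_j$ preserves the forms. The triple flats force the roots to be $\sqrt{\kappa c_ic_j}(p_i-p_j)$ with a common $\kappa$, and rescaling the points gives $\kappa=1$. Now $\sum c_i=h=0$, and $V$ is the quotient by the radical.

(b) Put $c_i=1/(e_i,e_i)$. The triple flats determine the roots along $e_i\pm e_j$ in the same way, and $G_V=0$ determines the rest. \fin

\section{Subsystems and restrictions}

Every root in a flat $W$ is an eigenvector of $G_W$, as one sees by summing over the planes through the root. If $W$ is irreducible, $G_W$ is therefore a scalar $\nu_W$ on $W$ (cf.\ \cite{FV2}), and for every root $\alpha\in W$
\begin{equation}\label{sum}
\sum_{\Pi}(\nu_\Pi-a_\alpha)=\nu_W-a_\alpha ,
\end{equation}
where $\Pi$ runs over the multiple planes with $\alpha\in\Pi\subset W$.

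\begin{lemma}\label{two}
In an irreducible flat of dimension at least 3 every root lies in at least two multiple planes of that flat.
\end{lemma}

\pf A root $\alpha$ lies in at least one, say $\Pi$. If there is no other, all roots outside $\Pi$ lie in $\alpha^\perp$. Choose a root $\beta\ne\alpha$ in $\Pi\setminus\alpha^\perp$. For any root $\beta'\notin\Pi$ the plane $\langle\beta,\beta'\rangle$ is double. So $\beta'$ is orthogonal to $\Pi$, contrary to irreducibility. \fin

Let $\A$ be irreducible and critical, with $n\ge3$. Denote by $b_\alpha$ and $d_\alpha$ the numbers of multiple and double planes through $\alpha$. Write $\beta\sim\alpha$ if $\langle\alpha,\beta\rangle$ is double. Combining (\ref{sum}) for $W=V$ with $\mathrm{tr}\,G_V=0$ gives
$$
(b_\alpha-1)a_\alpha+\sum_{\beta\sim\alpha}a_\beta=0,
$$
which is the homogeneous version of the linear system in \cite{BPV}. It follows that
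\begin{equation}\label{dd}
d_\alpha\ge1\ \text{ for all }\alpha,\qquad d_\alpha\ge b_\alpha-1\ \text{ if } |a_\alpha| \text{ is maximal}.
\end{equation}

Fix a root $\alpha$, and put $a=a_\alpha$ and $H=\alpha^\perp$. A {\it direction} is a line $\Pi\cap H$, where $\Pi$ is a two-dimensional flat containing $\alpha$. We say that the other roots of $\Pi$ lie {\it over} it. The direction is {\it thick}, of weight $w=\nu_\Pi$, if $\Pi$ is multiple. It is {\it thin}, of weight $w=a_\beta$, if $\Pi=\langle\alpha,\beta\rangle$ is double. A direction of weight zero is called {\it null}; it is necessarily thick. The {\it restriction} $\A^\alpha\subset H$ has one vector of squared length $w$ along each non-null direction.

\begin{lemma}\label{res}
The set $\A^\alpha$ spans $H$ and is an irreducible critical system satisfying {\rm (N)}.
\end{lemma}

\pf For $L\subset H$ put $W=L\oplus\C\alpha$. The operator of $\A^\alpha$ associated with $L$ is the compression of $G_W$ to $H$, so it vanishes for $L=H$. Let $L$ be a plane spanned by directions. If $W$ is irreducible, the operator is scalar on $L$. Otherwise either all directions in $L$ are thin, or there are just two and they are orthogonal. This proves the $\vee$-conditions, and (N) is clearly inherited.

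If $\A^\alpha$ is reducible or does not span, then $\A^\alpha\subset H_1\cup H_2$ for an orthogonal decomposition $H=H_1\oplus H_2$ with non-zero summands. Put $W_i=H_i\oplus\C\alpha$. The compression of $G_{W_i}$ to $H_i$ is zero. Hence either $\alpha$ is {\it isolated} in $W_i$, that is orthogonal to all other roots there, or its irreducible component in $W_i$ has $\nu=0$. Let $m$ be the number of directions outside $H_1\cup H_2$. They are all null, so $G_V\alpha=0$ gives
$$
m+\#\{i:\ \alpha\text{ is not isolated in }W_i\}=1 .
$$
The case $m=1$ contradicts Lemma \ref{two}. If $m=0$, then $\alpha$ is isolated in, say, $W_2$. So $\A\subset W_1\cup H_2$, which is impossible. \fin

\section{The identity field in dimension 3}

In this section and the next $\A$ is irreducible and critical, and $n=3$. Put
$$
F=\frac12\sum_{\alpha\in\A}(\alpha,x)^2\log(\alpha,x),\qquad s=(x,x),\qquad P=s\,\Id-x\otimes x .
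$$
Let $F^{(m)}$ be the tensor of $m$-th derivatives. Since $h=0$, the Hessian $F^{(2)}=\sum\log(\alpha,x)\,\alpha\otimes\alpha$ is homogeneous of degree zero. The operators
$$
F_u=\p_uF^{(2)}=\sum_{\alpha}\frac{(\alpha,u)}{(\alpha,x)}\,\alpha\otimes\alpha
$$
commute by the $\vee$-conditions \cite{V,FV2,FV3}, and they satisfy $F_x=0$ and $F_ux=0$.

In the projective plane $\mathbb P(V)$ consider the conic $Q=\{s=0\}$ and the lines $L_\alpha=\{(\alpha,x)=0\}$. The intersection points of these lines are called {\it vertices}. By (N) the lines are transversal to $Q$, and no vertex lies on $Q$. A {\it zero} of a homogeneous vector field $\theta$ is a point of $\mathbb P(V)$ where $\theta\in\C x$. We write $\pr$ for the orthogonal projection to $x^\perp$.

The role of identity fields for commuting Hessian derivatives was brought out by Alkadhem and Feigin \cite{AF}. In our case the identity has a very special form.

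\begin{theorem}\label{ident}
There are an integer $j\ge1$ and a homogeneous polynomial $t$ of degree $2j+2$ such that $\theta=\nabla t$ has finitely many zeros, is tangent to all $L_\alpha$, and satisfies
\begin{equation}\label{key}
F_\theta=s^{j-1}P .
\end{equation}
\end{theorem}

The proof occupies the rest of the section. Near a generic point of $L_\alpha$ the operator $(\alpha,x)F_\alpha$ has distinct eigenvalues on $x^\perp$. By commutativity and the symmetry of $F^{(3)}$, there is an orthonormal frame $\psi_1,\psi_2$ of $x^\perp$ with
\begin{equation}\label{diag}
F^{(3)}=\lambda_1\psi_1^{\otimes3}+\lambda_2\psi_2^{\otimes3},
\end{equation}
where $\psi_1$ is proportional to $\alpha$ on $L_\alpha$. The function $\lambda_1$ has a simple pole on $L_\alpha$. The function $\lambda_2$ is regular, and on $L_\alpha$ it gives the tensor $F^{(3)}$ of $\A^\alpha$, which is non-zero by Lemma \ref{res}. Hence
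$$
E=\psi_1/\lambda_1+\psi_2/\lambda_2
$$
is the unique solution of $F_E=P/s$ in $x^\perp$. It is a rational vector field of degree 1. At a generic point of each $L_\alpha$ it is regular, non-zero and tangent to $L_\alpha$.

Differentiating $F_E=P/s$ shows that $F^{(3)}(\p_vE,u,w)=-F^{(4)}(v,E,u,w)$ for $u,v,w\in x^\perp$. This is symmetric in $u,v$, and taking $u=E$ gives $(\p_vE,w)=F^{(3)}(\p_EE,v,w)$. Therefore the rational 1-form $\omega=(E,dx)/s$ on $\mathbb P(V)$ is closed. This is the Egoroff property familiar from Frobenius manifolds \cite{D}.

Choose a homogeneous polynomial field $\theta$ with finitely many zeros which is proportional to $E$ modulo $x$. It is tangent to all $L_\alpha$, so $F_\theta$ is polynomial. Thus
$$
F_\theta=fP,\qquad \pr\theta=sfE,
$$
where $f$ is a polynomial divisible by no $(\alpha,x)$. We must show that $f$ is a constant times a power of $s$.

\begin{lemma}\label{nz}
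The field $\theta$ has no zeros on $L_\alpha$ outside the vertices.
\end{lemma}

\pf Near such a point $x_0$ write $\theta=g_1\xi_1+g_2\xi_2$ modulo $x$, with holomorphic $g_i$, where $\xi_1=(\alpha,x)\alpha$ and $\xi_2\in\alpha^\perp$ is constant. At $x_0$ the operators $F_{\xi_1}=a_\alpha\,\alpha\otimes\alpha$ and $P$ are linearly independent. So the relation $g_1F_{\xi_1}+g_2F_{\xi_2}=fP$ shows that $g_2$ divides $g_1$. As the zeros of $\theta$ are isolated, $g_2(x_0)\ne0$. \fin

Suppose that $f$ has an irreducible factor $f_0$ of multiplicity $k\ge1$ defining a curve $Z\ne Q$. Then $\omega$ has a pole of order $k$ on $Z$. Since $\omega$ is closed, $\pr\theta$ is proportional to $\nabla f_0$ on $Z$, and hence
\begin{equation}\label{null}
F_{\nabla f_0}=0\quad\text{on }Z .
\end{equation}
If $\nabla f_0$ is isotropic along $Z$, then all tangents of $Z$ touch $Q$, so by projective duality $Z$ is a tangent line of $Q$. The next two lemmas therefore cover all cases.

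\begin{lemma}
The curve $Z$ is not a tangent line of $Q$.
\end{lemma}

\pf Choose coordinates with $s=y^2+2uz$ and $Z=\{z=0\}$. Write the roots involving $u$ as $\sqrt{m_\alpha}(u-p_iy+k_\alpha z)$, and group them by the value of $p_i$. By (\ref{null}) the sum of $\alpha\otimes\alpha$ over each group vanishes. The sum over the remaining roots then vanishes too. By (N) there is at most one such root, so there is none. As $\A$ spans $V$, there are at least two groups. Modulo a quadratic form,
$$
F=\sum_{m\ge3}\chi_m z^m,\qquad \chi_m=\sum_i\mu_{im}(u-p_iy)^{2-m}.
$$
Here $\mu_{im}$ is a non-zero multiple of $\sum m_\alpha k_\alpha^m$, taken over the $i$-th group. So for each $i$ some $\mu_{im}$ is non-zero. One of the commutativity equations reads
\begin{equation}\label{pde}
F_{uuu}F_{zzz}-F_{uuz}F_{uzz}=F_{uyz}^2-F_{uuy}F_{yzz},
\end{equation}
where subscripts denote partial derivatives.

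Set $y=1$ and let $\chi=\chi_M$ be the first non-zero coefficient. The lowest order of (\ref{pde}) gives $(M-2)\chi\chi'''=M\chi'\chi''$, so $\chi''$ is a constant multiple of $\chi^{M/(M-2)}$. Integrating once and using the decay at infinity, we find that $\chi^{-1/(M-2)}$ is linear in $u$. Thus, after renumbering, $\chi=\mu_{1M}(u-p_1)^{2-M}$.

Let $M'>M$ be minimal with $\mu_{2M'}\ne0$. In the coefficient of $z^{M+M'-3}$ in (\ref{pde}), the term containing $\chi\chi_{M'}'''$ has a pole of order $M'+1$ at $p_2$. All other terms have poles of lower order or none. This is a contradiction. \fin

\begin{lemma}
The generic normal of $Z$ cannot be non-isotropic.
\end{lemma}

\pf Suppose that it is. We show that one derivative of $F$ is constant along $Z$, and then follow $Z$ to the conic.

{\it Step 1.} We work on the sphere $s=1$ near a generic point of $Z$. Let $\xi$ and $\tau$ be the unit normal and tangent of $Z$. Let $\sigma$ be the arc length on $Z$ and $\rho$ the distance along the normal geodesics. By (\ref{null}) we have $F^{(3)}=\lambda\tau^{\otimes3}$ on $Z$.

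Here $\lambda\ne0$. Otherwise the symmetry of $F^{(4)}$ would force the leading coefficient of $F^{(3)}$ in $\rho$ to be a multiple of $\xi^{\otimes3}$. The leading coefficient of $F_\theta$ would then have rank one, whereas that of $fP$ has rank two.

So (\ref{diag}) holds with a holomorphic frame equal to $\xi,\tau$ on $Z$, and $\lambda_2\ne0$. As $E$ has a pole of order $k$, we have $\lambda_1=b(\sigma)\rho^k+O(\rho^{k+1})$ with $b\ne0$. Put $\omega_i=\lambda_i(\psi_i,dx)$. Differentiating $dF^{(2)}=\sum\omega_i\,\psi_i\otimes\psi_i$ gives
$$
d\omega_1=0,\qquad (\omega_1-\omega_2)\wedge(d\psi_1,\psi_2)=0 .
$$
By the second equation the trajectories of $\psi_1$ have geodesic curvature $O(\rho^k)$, so $\psi_1=\p_\rho+O(\rho^{k+1})$. Hence $\omega_1=(b\rho^k+O(\rho^{k+1}))d\rho+O(\rho^{2k+1})d\sigma$, and by the first equation $b$ is constant. Also $\p_\rho F^{(2)}=b\rho^k\xi\otimes\xi+O(\rho^{k+1})$. Since $F^{(2)}$ has degree zero, its derivatives along the constant vector $\xi$ at a point of $Z$ satisfy
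\begin{equation}\label{norm}
\p_\xi^iF^{(2)}=0\quad(1\le i\le k),\qquad \p_\xi^{k+1}F^{(2)}=k!\,b\,\xi\otimes\xi .
\end{equation}
These relations continue analytically along $Z$.

{\it Step 2.} Parametrize a branch of $Z$ at a point $x_0\in Z\cap Q$ by a holomorphic vector $x(z)$ with $x(0)=x_0\ne0$. Let $\zeta(z)$ be a holomorphic normal vector with $\zeta(0)\ne0$, and put $q=(\zeta,\zeta)$. The corresponding point of the sphere is $\hat x=x/\sqrt s$, and $\xi=\zeta/\sqrt q$. All quantities below are Puiseux series in $z$. We estimate their norms as $z\to0$ and write $\asymp$ for equality of orders.

Write $f=gf_0^k$. The relation $\pr\theta=sfE$ and homogeneity give, on $Z$,
\begin{equation}\label{th}
(\theta,\xi)=b^{-1}g\,s^{(k+3)/2}(\nabla f_0,\xi)^k=O(s^2q^{k/2}).
\end{equation}
So $\pr\theta=(\theta,\xi)\xi$ tends to zero, and $x_0$ is a zero of $\theta$. By Lemma \ref{nz} it lies on no $L_\alpha$. Thus $F$ is holomorphic at $x_0$.

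By (\ref{norm}) we have $\p_\zeta^{k+1}F^{(2)}(x)\asymp q^{(k-1)/2}s^{-(k+1)/2}$. This must be bounded, and $s\to0$, so $q/s\to0$. From $\Id=\hat x\otimes\hat x+\xi\otimes\xi+\tau\otimes\tau$ we now obtain
$$
\tau\asymp\xi\asymp q^{-1/2},\qquad \tau\otimes\tau-\xi\otimes\xi\asymp q^{-1}.
$$
The Frenet equations are
$$
d\hat x=\tau\,d\sigma,\qquad d\xi=\varkappa\tau\,d\sigma,\qquad d\tau=-(\hat x+\varkappa\xi)\,d\sigma .
$$
Put $\varepsilon=z\,d\sigma/dz$. As $\hat x$ and $\xi$ have poles, the first two equations give $\varepsilon\asymp\sqrt{q/s}$ and $\varkappa\asymp\varepsilon^{-1}$.

The operator $sF_u-\frac12(\mathrm{tr}\,F_u)P$ is linear in $u$ and vanishes for $u=x$ and $u=\theta$. So it equals $\det(x,\theta,u)\,\Sigma$ for some operator $\Sigma$. This $\Sigma$ is holomorphic near $x_0$ because the zeros of $\theta$ are isolated. Taking $u=\tau$ on $Z$ gives
$$
\tfrac12\lambda\,(\tau\otimes\tau-\xi\otimes\xi)=\pm(\theta,\xi)\,\Sigma ,
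$$
where $\lambda$ is evaluated at $\hat x$. By (\ref{th}) it follows that $\lambda=O(q^{k/2+1})=o(\varepsilon^k)$.

{\it Step 3.} Consider the components of $F^{(m)}(\hat x)$ in the frame $\hat x,\xi,\tau$. We claim that for $3\le m\le k+3$ they are all $O(\lambda\varepsilon^{3-m})$, except for $F^{(k+3)}(\xi,\dots,\xi)=k!\,b$. This is clear for $m=3$. A component of $F^{(m+1)}$ with an argument $\hat x$ is a multiple of a component of $F^{(m)}$, by homogeneity. One with an argument $\tau$ is obtained by differentiating the components of $F^{(m)}$ in $\sigma$ and using the Frenet equations, which costs a factor $O(\varepsilon^{-1})$. The remaining component is given by (\ref{norm}). The claim follows by induction.

Since $\lambda\varepsilon^{-k}\to0$, the exceptional component dominates, and $F^{(k+3)}(x)\asymp s^{-(k+1)/2}q^{-(k+3)/2}$. This is unbounded, although $F$ is holomorphic at $x_0$. \fin

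We conclude that after rescaling $\theta$ we have $f=s^{j-1}$ with $j\ge1$. The closed form $\omega=(\pr\theta,dx)/s^{j+1}$ has a pole only on $Q$, of order at most $j+2$. Its residue vanishes by the residue theorem on a generic line. Hence $\omega=d(t/s^{j+1})$ for a polynomial $t$ of degree $2j+2$, and $\theta=\nabla t$ modulo $x$. Theorem \ref{ident} is proved.

\section{Classification in dimension 3}

Let $N$ be the number of roots. We use two standard facts about a homogeneous polynomial field $\theta$ of degree $e\ge1$ with finitely many zeros in the projective plane. First, it has $e^2+e+1$ zeros counted with multiplicity \cite{Br}. Second, it has at most $3e$ invariant lines, since each of them divides the non-zero polynomial $\det(x,\theta,\p_\theta\theta)$ \cite{Pe}. For us $e=2j+1$, so
\begin{equation}\label{ext}
N\le6j+3 .
\end{equation}

\begin{lemma}\label{vert}
Every vertex is a simple zero of $\theta$, and every $L_\alpha$ contains exactly $2j+2$ vertices.
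\end{lemma}

\pf A vertex $p$ is a zero, since $\theta$ is tangent to two lines through it. Subtract a multiple of $x$ so that $\theta(p)=0$, and let $\mu_\alpha$ be the value of $(\alpha,\theta)/(\alpha,x)$ at $p$. For $\alpha\perp p$ these numbers are the eigenvalues of the linear part of $\theta$. If three or more lines pass through $p$, they are all equal. By (\ref{key}) the operator $\sum_{\alpha\perp p}\mu_\alpha\,\alpha\otimes\alpha$ has rank two. So the eigenvalues are non-zero in all cases.

The restriction of $\theta$ to $L_\alpha$ has $e+1$ zeros with multiplicity. By Lemma \ref{nz} these are the vertices, and they are simple. \fin

The restriction of $t$ to $Q$ is non-zero, for otherwise $Q$ would consist of zeros of $\theta$. It has $4j+4$ zeros with multiplicity. By Lemma \ref{nz} the field $\theta$ is transversal to $Q$ at $L_\alpha\cap Q$, so none of these zeros lies on a line $L_\alpha$. Consider also the 1-form
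$$
\Omega=\sum_\alpha a_\alpha\,d\log(\alpha,x)
$$
on $Q$. It has $2N$ simple poles, and hence $2N-2$ zeros.

\begin{lemma}\label{conic}
Let $j\ge2$. Then every zero of $t|_Q$ has multiplicity at most 2, and $\Omega$ vanishes there to order at least $2j-1$.
\end{lemma}

\pf We first show that near a generic point of $Q$ the trajectories of $\theta$ are almost straight. Put $R=s^{j-1}P$. Differentiating (\ref{key}) and using the symmetry of $F^{(4)}$ gives
$$
F^{(3)}(\p_\theta\theta,u,w)=R(\p_u\theta,w)+(\p_\theta R)(u,w)-(\p_uR)(\theta,w).
$$
The terms of order $s^{j-2}$ on the right cancel, because $P=-x\otimes x$ on $Q$. So the right side is $O(s^{j-1})$. As $F^{(3)}\ne0$ on $Q$, we get $\p_\theta\theta=O(s^{j-1})$ modulo $x$ and $\theta$. A trajectory starting on $Q$ therefore differs from its tangent line by $O(s^{j+1})$.

Choose coordinates with $s=x_1^2-2x_0x_2$. In the chart $x_0=1$ use the coordinates $y=x_1$ and $s$. The conic is $x(y)=(1,y,y^2/2)$. Put $T(y)=t(x(y))$, and let $y=0$ be the given zero, of multiplicity $\mu$. On $Q$ we have $(\theta,x)=(2j+2)T$ and $(\theta,x')=T'$. So the line through $x(r)$ in the direction $\theta$ is
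\begin{equation}\label{chord}
s=(y-r)(y-r^*),\qquad r^*=r-(4j+4)\,T(r)/T'(r).
\end{equation}
Let $r(y,s)$ be the solution of (\ref{chord}) with $r(y,0)=y$.

The function $g=\p^2F/\p x_2^2$ is holomorphic at $y=s=0$. Put $\Psi(y)=g(y,0)$. Integrating (\ref{key}) along the trajectories gives, for small $y\ne0$,
\begin{equation}\label{gexp}
g(y,s)=\Psi(r(y,s))-\frac{s^j}{j(4j+4)T(y)}+O(s^{j+1}).
\end{equation}
On $Q$ the tensor $F^{(3)}$ annihilates $x$ and $\theta$. So it equals $\phi\,(x'+\varrho x)^{\otimes3}$ with $\varrho=-T'/((2j+2)T)$. It follows that $\Omega=\phi\,dy$ and $\Psi'=\phi\varrho^2$. If $p\ge1$ is the order of $\Psi-\Psi(0)$ at zero, then $\Omega$ has order $p+1$.

Put $\eta=\mu/(4j+4)$, $r=y(1+\epsilon)$ and $s=-y^2v/\eta$. Equation (\ref{chord}) becomes
$$
v=\epsilon\bigl(1+(1-\eta)\epsilon+O(y)\bigr).
$$
For $i\ge1$ the coefficient of $s^i$ in $\Psi(r(y,s))$ is thus a non-zero constant times $y^{p-2i}(C_i+O(y))$, where by Lagrange inversion
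$$
C_i=[\epsilon^{i-1}]\,\frac{(1+\epsilon)^{p-1}}{(1+\epsilon-\eta\epsilon)^{i}}
=\sum_{l=0}^{i-1}\binom{i+l-1}{l}\binom{p-1-i-l}{i-1-l}\eta^l .
$$
The coefficient of $s^j$ in (\ref{gexp}) is holomorphic in $y$, so the pole of $1/T$ must cancel. This gives $p\le2j-\mu$, and in particular $0<\eta<1/2$.

Now take $i=\lfloor p/2\rfloor+1$. Only the last one or two terms of the sum survive:
$$
C_i=\binom{2i-2}{i-1}\eta^{i-1}\ \ (p\text{ odd}),\qquad
C_i=\binom{2i-3}{i-2}\eta^{i-2}(2\eta-1)\ \ (p\text{ even}).
$$
So $C_i\ne0$, and the coefficient of $s^i$ in $\Psi(r(y,s))$ has a pole at $y=0$. By (\ref{gexp}) this requires $i\ge j$. Hence $2j-2\le p\le2j-\mu$, which proves both assertions. \fin

\begin{prop}\label{three}
Theorem \ref{main} holds for $n=3$.
\end{prop}

\pf Let $t_r$ be the number of vertices lying on exactly $r$ lines, and put $K=\sum t_r$. We have $\sum r(r-1)t_r=N(N-1)$, and Lemma \ref{vert} gives $\sum rt_r=(2j+2)N$. Therefore
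\begin{equation}\label{count}
\sum_\alpha d_\alpha=2t_2\le\sum_r(r-3)(r-4)t_r=N(N-1)-12(j+1)N+12K .
\end{equation}

Let $j=1$. Then $F_\theta=P$ never vanishes. So by Lemma \ref{nz} the vertices are the only zeros of $\theta$, and $K=13$. Each line has four vertices, so $r\le4$ and (\ref{count}) is an equality. Since $b_\alpha\ge2$, it gives $(N-12)(N-13)\le2N$. Together with (\ref{ext}) this means $N=9$, and then $t_2=6$, $t_3=4$, $t_4=3$.

Three planes containing four of the nine roots each must meet pairwise in three distinct roots $e_1,e_2,e_3$. Each $e_i$ spans double planes with the two remaining roots of the opposite plane, so the $e_i$ are orthogonal. The other six roots are proportional to $e_1-ue_2$, $e_2-ve_3$ and $e_1-we_3$, where each of $u,v,w$ takes two values. The four triple flats show that every product $uv$ is a value of $w$. Hence each pair of values consists of two opposite numbers. After rescaling the $e_i$, Lemma \ref{rec}(b) applies.

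Let $j\ge2$, and let $z$ be the number of distinct zeros of $t|_Q$. Each double zero is a zero of $\theta$ which is not a vertex. So Lemma \ref{conic} and (\ref{ext}) give
$$
z\ge2j+2,\qquad (2j-1)z\le2N-2\le12j+4,\qquad K\le4j^2+2j-1+z .
$$
The first two inequalities imply $j\le3$. For $j=3$ they force $z=8$ and $N=21$. Then $K\le49$, and (\ref{count}) gives $t_2=0$, contrary to (\ref{dd}).

For $j=2$ we get $10\le N\le15$ and $K\le19+\lfloor(2N-2)/3\rfloor$. Inequality (\ref{count}) gives the following bounds.
$$
\begin{array}{c|cccccc}
N&10&11&12&13&14&15\\ \hline
\sum d_\alpha\le&30&14&12&12&2&6
\end{array}
$$
As $b_\alpha+d_\alpha=6$, condition (\ref{dd}) gives $\sum d_\alpha\ge N+2$, which excludes $N\ge12$. Moreover $N-1\ge2b_\alpha+d_\alpha$, that is $d_\alpha\ge13-N$. This excludes $N=11$. For $N=10$ it shows that $d_\alpha=3$ for all $\alpha$ and that all multiple planes are triple.

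The graph of the relation $\sim$ is now cubic, with ten vertices. The three neighbours of $\alpha$ form the triple flat $\alpha^\perp$, so there are no triangles. Two roots have at most one common orthogonal root, so there are no 4-cycles. Hence it is the Petersen graph. We can thus label the roots by the pairs $ij$ from $\{0,\dots,4\}$ so that disjoint pairs are orthogonal and triangles are triple flats. Write $\alpha_{ij}$ as a multiple of $\alpha_{0i}-\lambda_{ij}\alpha_{0j}$. The triangles give $\lambda_{ij}\lambda_{jk}=\lambda_{ik}$, so all $\lambda_{ij}$ can be rescaled to 1. Lemma \ref{rec}(a) finishes the proof. \fin

\section{Classification in higher dimensions}

We recover a system from its restriction. The difficulty is that null directions disappear under restriction, so we begin with them.

A vector $\delta\ne0$ not proportional to a root is a {\it virtual root} if it is an eigenvector of $G_\Pi$ for every plane $\Pi\ni\delta$. By the proof of Lemma \ref{res}, null directions are virtual roots of $\A^\alpha$. A virtual root has the following property.

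\medskip
\noindent (V) {\it If a root $\beta$ is not orthogonal to $\delta$, then the plane $\langle\beta,\delta\rangle$ contains another root. If this plane is double, its two roots have equal squared lengths.}

\begin{lemma}\label{virt}
Among the systems of Theorem \ref{main} only $A^0_3(c)$ can have virtual roots. Each of them is proportional to a vector
$$
\delta_{ij|kl}=e_i+e_j-e_k-e_l\quad\text{with}\quad c_i=c_j,\ c_k=c_l .
$$
\end{lemma}

\pf {\it Type $B$.} Let $\delta=\sum\delta_ie_i$. If $\delta_i\ne0$, then (V) shows that $\delta-\delta_ie_i$ is proportional to a root. So up to signs and numbering either $\delta=\delta_1e_1+\delta_2e_2$ with $\delta_1\ne\pm\delta_2$, or $\delta$ is proportional to $e_1+e_2+e_3$. In the first case (V) fails for $e_1+e_3$. In the second it gives $2(c_1+\gamma)=c_2+c_3$ and two similar equations. Their sum gives $\gamma=0$, which is excluded.

{\it Type $F_4$.} The two roots of a double plane have different squared lengths. Applying (V) to the $\epsilon_i$, we find that $\delta$ has exactly two non-zero coordinates, say those of $\epsilon_0$ and $\epsilon_1$. Then (V) fails for $\epsilon_0+\epsilon_2$.

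{\it Type $A$.} Write $\delta=\sum c_i\delta_ie_i$, where the function $i\mapsto\delta_i$ on the $n+2$ indices is defined up to an additive constant. Let $\delta_i\ne\delta_j$. By (V) there is a level set of this function, with value $\lambda$ say, of one of two kinds. Either its complement is a triangle $ijk$, or its complement is $\{i,j,k,l\}$ and $\delta$ lies in the span of the edges $ij$ and $kl$. In the latter case we call these edges {\it partners}. A partner is unique, and
\begin{equation}\label{partner}
c_i+c_j=c_k+c_l,\qquad c_i(\delta_i-\lambda)+c_j(\delta_j-\lambda)=0 .
\end{equation}
In both cases the level set avoids $i,j$ and has at least $n-2$ elements. Apply this to an edge leaving that level set, and then to an edge joining the two sets obtained. We find three level sets of size at least $n-2$. Hence $n\le4$.

If $n=4$, the level sets are three pairs. By (\ref{partner}) the $c_i$ are constant on each pair. So three of the $c_i$ have zero sum, which is excluded.

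Let $n=3$. The level sets have at most two elements, as $\delta$ is not proportional to a root. If two of them are pairs, say $\{1,2\}$ and $\{3,4\}$, then $13,24$ are partners, and so are $14,23$. This gives $c_1=c_2$, $c_3=c_4$ and $\delta\in\C\delta_{12|34}$.

If only $\{1,2\}$ is a pair, each of the three edges $1k$, $k\ne2$, has a partner $2l$ with $l\ne k$. Summing the first equation in (\ref{partner}) over $k$ gives $c_1=c_2$, and then $c_k=c_l$. The second equation now gives $\delta_k=\delta_l$, a contradiction.

If there is no pair, the ten edges form five couples of partners, and each index $m$ is missed by exactly one couple. The edges of that couple have $c_i+c_j=-c_m/2$. Summing over the edges at a fixed $i$ gives $3c_i=c_i/2$, again a contradiction. \fin

Now let $\A$ be irreducible and critical, with $n\ge4$. Fix a root $\alpha$ and put $a=a_\alpha$. Two rules govern the directions in $H=\alpha^\perp$.

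\medskip
\noindent (R1) {\it Let a plane $L\subset H$ contain a thick direction. Then it contains a second thick direction if and only if it contains at least three directions. In that case the operator of $\A^\alpha$ associated with $L$ is a scalar $\nu$ on $L$, and}
\begin{equation}\label{rule}
\sum_{\text{thick directions in }L}(w-a)=\nu-a .
\end{equation}

Indeed, either condition makes the flat $W=L\oplus\C\alpha$ irreducible, and then Lemma \ref{two} and (\ref{sum}) apply. If $L$ had exactly two directions, both thick, the roots over one would be orthogonal to the roots over the other. This would give $a=0$.

\medskip
\noindent (R2) {\it The plane spanned by two roots over different directions contains at most one root over each direction. Unless the two roots are orthogonal, it contains a third root.}
\medskip

This is immediate from the definitions. In the rest of this section we name roots only up to scalar factors.

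\begin{lemma}\label{short}
Let $e_1,\dots,e_m\in H$ be orthogonal, $m\ge2$. Suppose that each plane $\langle e_i,e_j\rangle$ contains just the thick directions $e_i,e_j$ and the thin directions $e_i\pm e_j$. Then for some $u\ne0$ the roots over each $e_i$ are $\alpha\pm ue_i$ and possibly $e_i$.
\end{lemma}

\pf Let $X_i\ne\emptyset$ be the set of $u\ne0$ such that $\alpha+ue_i$ is a root. Applying (R2) to this root and $e_i\pm e_j$ gives $\mp u\in X_j$. So all $X_i$ equal one symmetric set. If $u'\ne\pm u$ were also in it, the roots $\alpha+ue_i$ and $\alpha+u'e_j$ would violate (R2). \fin

\begin{prop}\label{nonull}
Suppose that $\alpha$ has no null directions and that $\A^\alpha$ is one of the systems of Theorem \ref{main}. Then $\A$ is of type $A$ or $B$.
\end{prop}

\pf Thick directions exist, since $\A$ is irreducible.

{\it $\A^\alpha$ is not of type $F_4$.} A thick direction of weight $w$ lies in a triple flat with all weights $w$ and $\nu=3w/2$. By (\ref{rule}) we have $a=w/2$ or $a=3w/4$. So no thick direction has weight $-w$. The direction also lies in a plane with weights $w,w,-w,-w$ and $\nu=0$. There (\ref{rule}) gives $a=2w$, a contradiction.

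{\it $\A^\alpha$ is of type $A$.} Write its roots as $p_i-p_j$. By (R1) no two thick edges are disjoint, and no triangle has exactly one thick edge. So the thick edges are all the edges at one point, say $p_1$. Let $X_k$ be the set of $u$ such that $p_1-p_k+u\alpha$ is a root. Applying (R2) with the thin root $p_k-p_l$ shows that all $X_k$ equal one set $X$, and $|X|\ge2$.

For distinct $u,u'\in X$ and $k\ne l$, the roots $p_1-p_k+u\alpha$ and $p_1-p_l+u'\alpha$ span a double plane. Hence
\begin{equation}\label{uu}
uu'a+1/c_1=0 ,
\end{equation}
which forces $|X|=2$. Replace $p_1$ by the two points $p_1+u\alpha$, $u\in X$. Then Lemma \ref{rec}(a) applies.

{\it $\A^\alpha$ is of type $B$.} If all $e_i\pm e_j$ are thin, then by (R1) all $e_i$ are thick, and Lemmas \ref{short} and \ref{rec}(b) apply. Otherwise we claim that, after renumbering, the thick directions are all $e_1\pm e_k$ and possibly $e_1$.

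If some $e_i$, say $e_1$, is thick, then all $e_k\pm e_l$ with $k,l\ne1$ are thin. The triple flats then make all $e_1\pm e_k$ thick, and so the $e_k$ are thin. If no $e_i$ is thick, the directions $e_i\pm e_j$ are thick in pairs, and (\ref{rule}) in a coordinate plane gives $a=-2\gamma$. As in type $A$, these pairs form a full star, except that for $n-1=3$ they might form a triangle. In that case (\ref{rule}) in a triple flat gives $2a=-\gamma$, so $\gamma=0$. This proves the claim.

The argument for type $A$ now shows that the roots over $e_1\pm e_k$ are $f\pm e_k$ and $f'\pm e_k$. Here $f=e_1+u\alpha$ and $f'=e_1+u'\alpha$ are orthogonal by (\ref{uu}), and $\alpha$ is proportional to $f-f'$. By (R2) applied to $f+e_k$ and $f'-e_k$, the vector $f+f'$ is a root. Let $g=e_1+v\alpha$ be any root over $e_1$, with $(g,f)\ne0$ say. By (R2) applied to $g$ and $f+e_k$, either $g=f$ or $2g=f+f'$. So Lemma \ref{rec}(b) applies to the basis $f,f',e_2,\dots,e_{n-1}$. \fin

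\begin{prop}\label{f4}
Let $n=4$, and suppose that every root has a null direction. Then $\A$ is of type $F_4$.
\end{prop}

\pf Fix $\alpha$. By Proposition \ref{three} and Lemma \ref{virt} we may assume that $\A^\alpha=A^0_3(c)$ with $c_1=c_2$, $c_3=c_4$, and that $\delta_{12|34}$ is null. This direction lies in the double planes $\{13,24\}$ and $\{14,23\}$ and in the triangles $012$ and $034$. The only other possible null direction in $\{13,24\}$ is $\delta_{14|23}$. Those in $012$ are $\delta_{01|34}$ and $\delta_{02|34}$, and they require $c_0=c_1$.

Let $v\le2$ and $v'\le3$ be the numbers of null directions in $\{13,24\}$ and in $012$. Let $q$ of the edges $13,24$ be thick. Both have weight $w=c_1+c_3$, and (\ref{rule}) gives
$$
(q-1)w=(q+v-1)a .
$$
Thus $q\ne1$.

Suppose that $q=2$, so that $w=(v+1)a$. The $c_i$ are not all equal, so by symmetry we may assume $c_0\ne c_3$. Then $01$ and $24$ are orthogonal and have different weights, so $01$ is thin by (R1). Similarly $02$ is thin. Apply (\ref{rule}) to the triangle $012$, where $\nu=-2c_3$. If $12$ is thick, we get $2w=v'a$, so $v'\ge4$. If $12$ is thin, we get $2c_3=(v'-1)a$. Then $v'\ge2$, so $c_0=c_1$ and $c_3=3w$, whence $v'=6v+7$. Both cases are impossible.

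So $q=0$, $v=2$ and $a=-w$. Hence $c_1=\dots=c_4=c$, $c_0=-4c$ and $a=-2c$. The same argument applies to the other double planes. It shows that all three virtual roots are null and that the six edges not containing $0$ are thin, of weight $-a$. By (R1) and (\ref{rule}) the four edges $0i$ are thick, of weight $3a/2$.

This holds for every root $\alpha$. So in a multiple plane with $\nu\ne0$ every root has squared length $2\nu/3$, and such a plane is a regular system of type $A_2$.

Choose an orthonormal basis with $\epsilon_0$ along $\alpha$ and $\epsilon_1,\epsilon_2,\epsilon_3$ along the null directions. The thin directions are $\epsilon_i\pm\epsilon_j$, and the remaining ones are $\epsilon_1\pm\epsilon_2\pm\epsilon_3$. The roots over the latter are $\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, of squared length $a$. A plane with $\nu=0$ has at least four roots. So by Lemma \ref{short} the roots over $\epsilon_i$ are $\epsilon_i$ and $\epsilon_0\pm u\epsilon_i$.

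The roots $\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3$ and $\epsilon_1+\epsilon_2$ are not orthogonal and have different squared lengths. Their plane therefore has $\nu=0$ and contains four roots, one of them over $\epsilon_3$. This gives $u=\pm1$. Finally, $\nu=0$ in $\langle\epsilon_0,\epsilon_i\rangle$ shows that the roots $\epsilon_i$ and $\epsilon_0\pm\epsilon_i$ have squared lengths $a$ and $-a$. \fin

\noindent{\bf Proof of Theorem \ref{main}.} We use induction on $n$, starting with Proposition \ref{three}. For $n\ge4$ all restrictions $\A^\alpha$ are in the list, by Lemma \ref{res}. If some root has no null direction, Proposition \ref{nonull} applies. Otherwise $n=4$ by Lemma \ref{virt}, and Proposition \ref{f4} applies. \fin

\section{$\vee$-systems with variable multiplicities}

The two orbits of the root systems $B_n$ and $F_4$ can be rescaled independently without violating the $\vee$-conditions. A similar freedom exists in the family $B_n(\gamma;c)$ of \cite{CV}, where $\gamma$ varies with the form fixed. It also exists in the restriction $F_3$ of $F_4$ \cite{FV1}, whose roots go along the 13 symmetry axes of a cube. Theorem \ref{main} shows that there are no other such cases, whatever the value of $h$.

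\begin{theorem}
Let $\A$ be an irreducible complex Euclidean $\vee$-system of dimension $n\ge3$ satisfying {\rm (N)}. Suppose that $\{\sqrt{m_\alpha}\,\alpha\}$ is also a complex Euclidean $\vee$-system for the same bilinear form, where the $m_\alpha\ne0$ are not all equal. Then the directions of the roots are those of $B_n(\gamma;c)$, $F_4$ or $F_3$.
\end{theorem}

\pf The defining conditions are linear in the multiplicities. So some non-zero linear combination of the functions $1$ and $m$ satisfies them with $h=0$. Let $\mathcal Z$ be the resulting system. The roots of $\A$ which receive multiplicity zero satisfy (V) with respect to $\mathcal Z$.

Let $W$ be the span of an irreducible component of $\mathcal Z$. Since $h=0$, we have $\dim W\ge2$. Suppose that a root $\delta\in\A\setminus W$ is not orthogonal to some $\beta\in\mathcal Z\cap W$. Then $\delta$ has multiplicity zero, and the second root given by (V) lies in $W^\perp$. So the projection of $\delta$ to $W$ is a non-zero multiple of $\beta$. The same must then hold for any other root of the component not orthogonal to $\beta$, which is absurd. As $\A$ is irreducible, $W=V$.

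Thus $\mathcal Z$ is in the list of Theorem \ref{main}, and the other roots of $\A$ are virtual roots of $\mathcal Z$. For types $B$ and $F_4$ we are done by Lemma \ref{virt}. In type $A$ there must be such an extra root, since otherwise the triple flats force $m$ to be constant. So $n=3$, and $\A$ contains $\delta_{12|34}$, say. A triple flat has no orthogonal pair, so each of the planes $\{13,24\}$ and $\{14,23\}$ contains a fourth root of $\A$. Hence $c_1=\dots=c_4$ and $\A$ contains all three virtual roots. These are the directions of $F_3$. \fin

\section{Concluding remarks}

We have not removed condition (N), and Theorem \ref{main} is false as stated without it. The series $A^0_n(c)$ and $B^0_n(c)$ extend to parameters with vanishing partial sums. For $c_i=\pm1$ they give the root systems of the Lie superalgebras $A(m,m)$ and $D(m+1,m)$. There is also the family coming from $D(2,1,\lambda)$, all of whose members have isotropic roots \cite{FV2}. It is natural to ask whether these are the only further irreducible critical systems for $n\ge3$. The first obstacle for our method is that vertices may then lie on the conic $Q$, and the lines $L_\alpha$ may touch it.

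The classification of complex $\vee$-systems with $h\ne0$ is not obtained here either. In that case the identity of the multiplication is a multiple of the Euler field, and the argument of Section 4 produces no analogue of the polynomial $t$.

\end{document}
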